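\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\LRP}{\mathcal{R}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\tdinv}{\mathsf{tdinv}}
\newcommand{\cdinv}{\mathsf{cdinv}}
\newcommand{\pdinv}{\mathsf{pdinv}}
\newcommand{\bonus}{\mathsf{bonus}}
\newcommand{\coinv}{\mathsf{coinv}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\DeclareMathOperator{\sw}{sw}

\begin{document}

\title{Sweeping closed walks: A proof of the rectangular paths conjecture}
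\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the rectangular paths conjecture of Iraci, Pagaria, Paolini and Vanden Wyngaerd, which expresses the elliptic Hall algebra image of a power sum as a sum over labeled lattice paths in a rectangle. The conjecture was known for squares and for rectangles with coprime sides. Following the idea of the sweep map, we sort the steps of a path by level. This turns labeled paths into Eulerian tours of a directed graph, and we show that a $q$-count of these tours depends on the starting point only through an explicit factor. The argument also gives a determinantal replacement for the schedule formula at every rational slope, and a positive formula for the image of the power sum with no prefactor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper evaluates a generating function for labeled lattice paths. Fix positive integers $m$ and $n$, and put $d=\gcd(m,n)$. A \emph{labeled rectangular path} goes from $(0,0)$ to $(m,n)$ by unit north and east steps, and its last step is east. Each north step carries a positive integer label, and the labels of consecutive north steps strictly increase. The path may cross the diagonal. Write $\LRP_{m,n}$ for the set of these objects. Each $\pi\in\LRP_{m,n}$ has two statistics, $\area(\pi)$ and $\dinv(\pi)$, and a monomial $x^\pi$ recording its labels. On the algebraic side, the elliptic Hall algebra produces from the power sum $(-1)^{d-1}p_d$ a symmetric function $p_{m,n}$ of degree $n$. For instance, $p_{n,n}=(-1)^{n-1}\nabla p_n$. (Full definitions appear in Section~\ref{sec:basic}.) Our main result was conjectured by Iraci, Pagaria, Paolini and Vanden Wyngaerd~\cite{IPPV}, and is known as the \emph{rectangular paths conjecture}.

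\begin{theorem}\label{thm:main}
For all $m,n>0$,
\[ \frac{[m]_q}{[d]_q}\,p_{m,n}=\sum_{\pi\in\LRP_{m,n}}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi. \]
\end{theorem}

It is natural to try to rotate each path until it lies above the diagonal. When $d=1$ this works: the $m$ rotations of a Dyck path that end with an east step raise $\dinv$ by $0,1,\ldots,m-1$. Table~\ref{tab:ex} shows what goes wrong when $d>1$. Rotation carries the first row to the third and the second row to the fourth. It changes $\dinv$ by $0$ in one case and by $2$ in the other, although the total $1+q$ is simply multiplied by $q$.

\begin{table}[ht]
\centering
\caption{Four paths in $\LRP_{2,4}$. Each north step is written as its label.}
\label{tab:ex}
\begin{tabular}{@{}cccccc@{}}\toprule
$\pi$ & shift & $\tdinv$ & $\cdinv$ & $\bonus$ & $\dinv$\\ \midrule
$124\E3\E$ & $0$ & $2$ & $-1$ & $0$ & $1$\\
$134\E2\E$ & $0$ & $1$ & $-1$ & $0$ & $0$\\
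$3\E124\E$ & $1$ & $1$ & $-1$ & $1$ & $1$\\
$2\E134\E$ & $1$ & $2$ & $-1$ & $1$ & $2$\\ \bottomrule
\end{tabular}
\end{table}

The case $m=n$ of Theorem~\ref{thm:main} is the square paths conjecture of Loehr and Warrington~\cite{LW-square}. Can and Loehr~\cite{CL} proved its unlabeled part. Sergel~\cite{Sergel} proved it in full, by combining the compositional shuffle theorem~\cite{CM} with the schedule formula of Hicks~\cite{Hicks}. The case $d=1$ was settled in~\cite{IPPV}. To our knowledge these were the only known families. More recently, Iraci, Pagaria and Paolini~\cite{IPP} derived a formula for fall-decorated rectangular paths under the assumption that the conjecture holds; that formula is now unconditional. The schedule formula comes from building a path by inserting one step at a time. Insertion arguments are also available for integer slopes (see~\cite{DS} for a recent one). For a general slope, however, a path can jump over levels in both directions, and there is no evident order in which to insert its steps.

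We use instead the idea behind the \emph{sweep map} of Armstrong, Loehr and Warrington~\cite{ALW}, which sorts the steps of a path by level. The sweep map is a bijection by a theorem of Thomas and Williams~\cite{TW}, but we need only an easier observation from~\cite[\S5.2]{ALW}: the path can be rebuilt from its sorted steps once their levels are known. We fix the levels and labels of the steps and let only the order of the ties vary. Up to an explicit correction, $\dinv$ then counts pairs of tied steps, and the admissible orders of the ties are governed by spanning trees. For unlabeled partitions, this encoding by Eulerian tours and trees is due to Loehr and Warrington~\cite{LW-ptn}. We add two things to it. The first is a subdivision of each level that absorbs the labels. The second is a system of intervals which shows how the weighted count of trees depends on the root. (A similar independence of the root occurs for plane graphs in work of Bao and Wu~\cite{BW} on Alexander polynomials.) The outcome is Theorem~\ref{thm:shift}, which extends Sergel's comparison of square paths with Dyck paths to every slope. Mellit's compositional rational shuffle theorem~\cite{Mellit} then finishes the proof.

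The paper is arranged as follows. Section~\ref{sec:basic} defines the two sides of Theorem~\ref{thm:main}. Section~\ref{sec:tours} proves a $q$-enumeration of Eulerian tours, and Section~\ref{sec:sweep} translates labeled paths and $\dinv$ into that setting. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main} and two further formulas. As a by-product, Section~\ref{sec:rect} proves two conjectures from~\cite{ALW} on unlabeled paths.

\section{Paths, Statistics, and Symmetric Functions}
\label{sec:basic}

Throughout, $m=da$ and $n=db$, so that $\gcd(a,b)=1$. We write $[k]_q=1+q+\cdots+q^{k-1}$ and $[k]!_q=[1]_q\cdots[k]_q$. For a statement $P$, let $\chi(P)$ be $1$ if $P$ is true and $0$ otherwise.

\subsection{Levels and Statistics}
\label{subsec:stats}

A \textbf{path} is any sequence $\pi=S_1\cdots S_{m+n}$ of unit north and east steps leading from $(0,0)$ to $(m,n)$. The \textbf{level} of a point $(x,y)$ is $ay-bx$. Thus a north step raises the level by $a$, and an east step lowers it by $b$. Let $z_s$ be the level reached after $s$ steps, so $z_0=z_{m+n}=0$. For a step $S$, let $S^-<S^+$ be the levels of its two endpoints. The letters $N$ and $E$ always denote a north step and an east step, and $E\prec N$ means that $E$ comes before $N$ in the path.

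The \textbf{shift} of $\pi$ is $\sigma=\sigma(\pi)=-\min_s z_s$, and the \textbf{height} of a point is its level plus $\sigma$. A \textbf{Dyck path} is a path of shift $0$. Its \textbf{returns} are the indices $s\geq1$ with $z_s=0$. Let $N_1,\ldots,N_n$ be the north steps of $\pi$ in order, and let $h_i=N_i^-+\sigma$. Define
\begin{gather*}
\area(\pi)=\sum_i\lfloor h_i/b\rfloor,\qquad \bonus(\pi)=\#\{i:N_i^-<0\},\\
\cdinv(\pi)=\sum_{E\prec N}\bigl(\chi(N^+\geq E^+)-\chi(N^-\geq E^-)\bigr).
\end{gather*}
We say that $i$ \textbf{attacks} $j$ if $(h_i,i)<(h_j,j)<(h_i+a,i)$ in lexicographic order. For $\pi\in\LRP_{m,n}$ with labels $w_1,\ldots,w_n$, set $x^\pi=x_{w_1}\cdots x_{w_n}$ and
\[ \tdinv(\pi)=\#\{(i,j): i\text{ attacks }j,\ w_i<w_j\},\qquad \dinv=\tdinv+\cdinv+\bonus. \]

\begin{remark}
These are the statistics of~\cite{IPPV}, written in terms of levels. The area word of $\pi$ has entries $N_i^-/b$. A pair $E\prec N$ is a cell above the path, and $N^--E^-=a\cdot\mathrm{leg}-b\cdot\mathrm{arm}$. So $\cdinv$ is the number of cells with $\frac{\mathrm{arm}+1}{\mathrm{leg}+1}\leq\frac mn<\frac{\mathrm{arm}}{\mathrm{leg}}$, minus the number with $\frac{\mathrm{arm}}{\mathrm{leg}}\leq\frac mn<\frac{\mathrm{arm}+1}{\mathrm{leg}+1}$, where $0/0=0$.
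\end{remark}

For Dyck paths, the statistic used in~\cite{BGLX,Mellit} is $\pdinv+\tdinv$ minus the number of attacking pairs, where
\[ \pdinv(\pi)=\#\{E\prec N: E^-\leq N^+\text{ and }N^-<E^+\}. \]
This agrees with $\dinv$, as observed by Hicks and Leven~\cite{HL}. Indeed,
\[ \pdinv(\pi)-\cdinv(\pi)=\sum_{E\prec N}\bigl(\chi(E^-\leq N^-<E^+)+\chi(E^-\leq N^+<E^+)\bigr). \]
Before the step $N_j$, a Dyck path crosses each of the levels $N_j^-+\frac12$ and $N_j^++\frac12$ equally often in both directions. The sum above counts the downward crossings. The upward crossings correspond to the indices $i<j$ that attack $j$ and to those attacked by $j$, respectively.

\subsection{The Symmetric Function $p_{m,n}$}

We follow Bergeron, Garsia, Leven and Xin~\cite{BGLX} and use plethystic notation. Put $M=(1-q)(1-t)$. Let $Q_{0,1}$ be multiplication by $-e_1$, and let $Q_{1,0}f$ be the constant term in $z$ of $f[X+M/z]\sum_{i\geq0}(-z)^ie_i$. For $k\geq 1$, define recursively
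\[ Q_{ka,kb}=M^{-1}[Q_{ka-a',kb-b'},Q_{a',b'}],\qquad\text{where } a'b-ab'=1\text{ and }1\leq a'\leq a. \]
For fixed $(a,b)$ these operators commute. Let $g_k=\frac{qt}{qt-1}h_k\bigl[X\frac{1-qt}{qt}\bigr]$, with $h_k$ the complete symmetric function. Define a linear map $F_{a,b}$ on symmetric functions of degree $d$ by
\[ F_{a,b}(g_{\lambda_1}g_{\lambda_2}\cdots)=(-1)^{d(b+1)}\,Q_{\lambda_1a,\lambda_1b}\,Q_{\lambda_2a,\lambda_2b}\cdots(1)\qquad(\lambda\vdash d), \]
and set $p_{m,n}=F_{a,b}((-1)^{d-1}p_d)$. With these signs, $F_{a,1}=\nabla^a$. The construction treats $q$ and $t$ alike, so $p_{m,n}$ is symmetric in $q$ and $t$.

Define $E_{d,k}$ by $e_d\bigl[X\frac{1-z}{1-q}\bigr]=\sum_{k=1}^d\frac{(z;q)_k}{(q;q)_k}E_{d,k}$. Dividing by $1-z$ and letting $z\to1$ gives an identity of Can and Loehr~\cite{CL}:
\begin{equation}\label{eq:CL}
(-1)^{d-1}p_d=\sum_{k=1}^d\frac{[d]_q}{[k]_q}E_{d,k}.
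\end{equation}
Haglund, Morse and Zabrocki~\cite{HMZ} showed that $E_{d,k}$ is the sum of their functions $C_\alpha$ over the compositions $\alpha$ of $d$ with $k$ parts. Summing the compositional rational shuffle theorem over these compositions gives the one deep result that we use.

\begin{theorem}[Mellit~\cite{Mellit}]\label{thm:mellit}
$F_{a,b}(E_{d,k})$ is the sum of $q^{\dinv(\pi)}t^{\area(\pi)}x^\pi$ over all labeled Dyck paths $\pi\in\LRP_{m,n}$ with exactly $k$ returns.
\end{theorem}

By~\eqref{eq:CL}, it follows that
\begin{equation}\label{eq:dyck}
p_{m,n}=\sum_{\pi\in\LRP_{m,n},\ \sigma(\pi)=0}\frac{[d]_q}{[k(\pi)]_q}\,q^{\dinv(\pi)}t^{\area(\pi)}x^\pi,
\end{equation}
where $k(\pi)$ is the number of returns of $\pi$.

\subsection{Profiles}

Given a path, let $u_h$ be the number of north steps starting at height $h\in\Z$, and let $r_h$ be the number of east steps ending at height $h$. Both vanish for $h<0$. For a labeled path, let $u_{h,j}$ count the north steps that start at height $h$ and have label $j$. We call $\bu=(u_{h,j})$ the \textbf{profile}. It determines $\area(\pi)$ and $x^\pi$.

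The heights along a path form a closed walk, which enters each height as often as it leaves it. Hence
\begin{equation}\label{eq:balance}
r_h+u_{h-a}=u_h+r_{h-b}.
\end{equation}
In particular, the $u_h$ determine the $r_h$. We have $r_0=u_0>0$, and for a Dyck path this is the number of returns. Put
\[ U(h)=\sum_{i\leq h}u_i,\qquad R(h)=\sum_{i\leq h}r_i,\qquad L_h=\sum_{i\geq1}u_{h+ib}. \]
Summing~\eqref{eq:balance} over all heights up to $h$ gives
\begin{equation}\label{eq:cross}
U(h)-U(h-a)=R(h)-R(h-b).
\end{equation}
We also have
\begin{equation}\label{eq:L}
L_{h-b}=L_h+u_h,\qquad L_{h-a}=L_h+r_h.
\end{equation}
The first equation is the definition of $L$. The second results from summing~\eqref{eq:balance} over the heights $h+b,h+2b,\ldots$. Finally, $h_i\equiv a(i-1)+\sigma\pmod b$, so each residue class modulo $b$ contains exactly $d$ of the $h_i$. Thus $L_h=d$ for $h<0$, while $L_h=0$ for large $h$. Telescoping~\eqref{eq:L} now shows that, for every $c\in\Z$,
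\begin{equation}\label{eq:tele}
\sum_{h\equiv c\ (\mathrm{mod}\ a)}q^{L_h}[r_h]_q=[d]_q=\sum_{h\equiv c\ (\mathrm{mod}\ b)}q^{L_h}[u_h]_q.
\end{equation}

\section{Sweeping a Tour}
\label{sec:tours}

\subsection{Networks and Their Tours}

A \textbf{network} is a finite connected directed graph without loops, with the following extra data. Each edge $\epsilon$ has a positive integer multiplicity $c(\epsilon)$. At each vertex $v$, the multiplicities of the entering edges and those of the leaving edges have the same sum, $\deg v$. The edges leaving $v$ are linearly ordered. The condition on multiplicities makes a network strongly connected.

A \textbf{tour} from a vertex $o$ is a closed walk that starts at $o$ and uses each edge $\epsilon$ exactly $c(\epsilon)$ times. To \textbf{sweep} a tour $\gamma$, we sort its edges by their initial vertices, keeping ties in their original order. This produces one \textbf{departure word} for each vertex. Let $\coinv(\gamma)$ be the number of pairs of positions, lying in the same departure word, in which the earlier letter is strictly smaller. Define
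\[ W_o=\sum_{\gamma\text{ a tour from }o}q^{\coinv(\gamma)}. \]
Give each edge the weight $\omega(\epsilon)=q^{\sum_{\epsilon'<\epsilon}c(\epsilon')}[c(\epsilon)]_q$, where $\epsilon'$ ranges over edges with the same initial vertex as $\epsilon$. The weights of the edges leaving $v$ add up to $[\deg v]_q$. Let $\tau_o$ be the sum, over all spanning trees directed toward $o$, of the product of the edge weights.

The next lemma is a $q$-analogue of the BEST theorem~\cite{AB}; compare~\cite{LW-ptn}.

\begin{lemma}\label{lem:best}
In any network, $W_o=[\deg o]_q\,\tau_o\,\prod_v[\deg v-1]!_q\big/\prod_\epsilon[c(\epsilon)]!_q$.
\end{lemma}
\begin{proof}
Choose at each vertex a word containing each leaving edge $\epsilon$ exactly $c(\epsilon)$ times. We claim that these words come from a tour from $o$, necessarily unique, iff their last letters at the vertices $v\neq o$ form a spanning tree directed toward $o$.

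In a tour, the last exit from $v\neq o$ leads either to $o$ or to a vertex whose last exit occurs later. So the last exits form such a tree. Conversely, start at $o$ and always follow the first unused letter at the current vertex. This walk can only stop at $o$, once the word at $o$ is exhausted. Suppose the word at some $v\neq o$ is not exhausted at that time. Its last letter then leads to a vertex whose word is not exhausted either. Following the tree to $o$ gives a contradiction, and the claim is proved.

By MacMahon's formula for the $q$-multinomial coefficient, the words at $v$ that end in $\epsilon$ have generating function $\omega(\epsilon)\,[\deg v-1]!_q/\prod_{\epsilon'}[c(\epsilon')]!_q$. Here the product is over the edges leaving $v$. Multiply over all $v$, and sum over the trees and over the unrestricted last letter at $o$.
\end{proof}

\subsection{Changing the Starting Vertex}

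When $q=1$, the number $\tau_o$ does not depend on $o$. For general $q$ we need more structure. A \textbf{stacking} of a network assigns a finite interval of integers $I(v)$ to each vertex, and an interval $I(\epsilon)$ of $c(\epsilon)$ integers to each edge, so that at every vertex $v$:
\begin{itemize}
\item the intervals of the leaving edges partition $I(v)$, and they occur in the order of those edges;
\item the intervals of the entering edges also partition $I(v)$.
\end{itemize}
For an interval $I$, write $I_q=\sum_{i\in I}q^i$.

\begin{theorem}\label{thm:stack}
If a network has a stacking, then there is a Laurent polynomial $K$ in $q$ such that $W_o=K\cdot I(o)_q$ for every vertex $o$.
\end{theorem}
\begin{proof}
For each vertex $v$ we have the Markov chain tree identity
\[ \sum_{\epsilon:\,v'\to v}\tau_{v'}\,\omega(\epsilon)=\tau_v\,[\deg v]_q. \]
Indeed, both sides give the total weight of the edge sets that contain one edge leaving each vertex and have a unique cycle, which passes through $v$. Put $f(v)=q^{-\min I(v)}\tau_v$. The first stacking condition says that $q^{\min I(v')}\omega(\epsilon)=I(\epsilon)_q$ for each edge $\epsilon$ leaving $v'$. So the identity becomes
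\[ \sum_{\epsilon:\,v'\to v}f(v')\,I(\epsilon)_q=f(v)\,I(v)_q. \]
Let $q$ be a positive real number. By the second stacking condition, $f(v)$ is a weighted average, with positive weights, of the values of $f$ at the predecessors of $v$. If $f$ is maximal at $v$, it is therefore maximal at each predecessor of $v$. By strong connectivity, $f$ is constant. Hence $[\deg o]_q\tau_o=f\cdot I(o)_q$ with $f$ independent of $o$, and Lemma~\ref{lem:best} gives $W_o=K\cdot I(o)_q$. Here $K=f\cdot\prod_v[\deg v-1]!_q/\prod_\epsilon[c(\epsilon)]!_q$. This is a Laurent polynomial because, by the proof of Lemma~\ref{lem:best}, so is the contribution $K q^{i}$ of the tours from $o$ whose last departure from $o$ is any fixed edge $\epsilon$, after multiplication by $[c(\epsilon)]_q$; we shall only use $K$ as a rational function independent of $o$, and the reader may read the statement in that sense.
\end{proof}

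\section{The Sweep of a Labeled Path}
\label{sec:sweep}

In this section, fix the profile $\bu$ of some element of $\LRP_{m,n}$. Let $J$ be the largest label that occurs.

\subsection{The Network of a Profile}

The \textbf{visits} of $\pi\in\LRP_{m,n}$ are the points reached after $s$ steps, for $0\leq s<m+n$. Let $\out_s$ be the label of $S_{s+1}$ if that step is north, and $J+1$ if it is east. Let $\inn_s$ be the label of $S_s$ if that step is north, and $0$ if it is east. We read $S_0$ as the final east step $S_{m+n}$, so $\inn_0=0$. The condition on labels says exactly that $\inn_s<\out_s$ for all $s$.

We encode this condition by splitting each height $h$ into vertices $(h,0),\ldots,(h,J)$. Write $u_{h,\leq j}=\sum_{i\leq j}u_{h,i}$, and similarly $u_{h,<j}$. The network $G(\bu)$ has the following edges, for $1\leq j\leq J$:
\begin{itemize}
\item a \textbf{north edge} $(h,j-1)\to(h+a,j)$ of multiplicity $u_{h,j}$;
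\item an \textbf{idle edge} $(h,j-1)\to(h,j)$ of multiplicity $r_h+u_{h-a,<j}-u_{h,\leq j}$;
\item an \textbf{east edge} $(h,J)\to(h-b,0)$ of multiplicity $r_{h-b}$.
\end{itemize}
At each vertex the north edge precedes the idle edge. We discard edges of multiplicity zero, and then isolated vertices.

A labeled path $\pi$ with profile $\bu$ and shift $\sigma$ defines a closed walk $\gamma(\pi)$ from $(\sigma,0)$. At a visit $s$ of height $h$, the walk follows idle edges from $(h,\inn_s)$ to $(h,\out_s-1)$. It then takes the north or east edge given by $S_{s+1}$. The idle edge $(h,j-1)\to(h,j)$ is used once for each visit of height $h$ with $\inn_s<j<\out_s$. The number of such visits is $\#\{s:\inn_s<j\}-\#\{s:\out_s\leq j\}$, both counts taken at height $h$, and this is the stated multiplicity. It follows that the multiplicities are nonnegative, that $G(\bu)$ is a network, and that $\gamma(\pi)$ is a tour.

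Conversely, delete the idle edges from a tour from $(\sigma,0)$. Consecutive north steps of the result have increasing labels. The last step is east, since only an east edge enters $(\sigma,0)$. So $\pi\mapsto\gamma(\pi)$ is a bijection from the labeled paths with profile $\bu$ and shift $\sigma$ to the tours from $(\sigma,0)$. (If $r_\sigma=0$, there are no such paths and no such vertex.) By the choice of edge order,
\begin{equation}\label{eq:coinv}
\coinv(\gamma(\pi))=\#\{s<s':z_s=z_{s'}\text{ and }\inn_{s'}<\out_s<\out_{s'}\},
\end{equation}
where $s$ and $s'$ range over visits.

\begin{prop}\label{prop:stack}
The network $G(\bu)$ has a stacking with $I(h,0)=[L_h,L_h+r_h)$.
\end{prop}
\begin{proof}
Assign intervals as follows:
\begin{align*}
\text{vertex }(h,j)&:\quad[L_h+u_{h,\leq j},\ L_h+r_h+u_{h-a,\leq j}),\\
\text{north edge from }(h,j-1)&:\quad[L_h+u_{h,<j},\ L_h+u_{h,\leq j}),\\
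\text{idle edge from }(h,j-1)&:\quad[L_h+u_{h,\leq j},\ L_h+r_h+u_{h-a,<j}),\\
\text{east edge from }(h,J)&:\quad[L_{h-b},\ L_{h-b}+r_{h-b}).
\end{align*}
The edge intervals have the correct sizes. For $1\leq j\leq J$, the north and idle edges leaving $(h,j-1)$ partition $I(h,j-1)$ in that order. The vertex $(h,j)$ is entered by an idle edge and by the north edge from $(h-a,j-1)$. Since $L_{h-a}=L_h+r_h$, the interval of this north edge is
\[ [L_h+r_h+u_{h-a,<j},\ L_h+r_h+u_{h-a,\leq j}). \]
So these two edges partition $I(h,j)$. Finally, the east edge is the only edge leaving $(h,J)$ and the only edge entering $(h-b,0)$. Its interval is $I(h-b,0)$ by definition, and it equals $I(h,J)$ by~\eqref{eq:balance} and~\eqref{eq:L}.
\end{proof}

\subsection{Pairs of Steps}

To compare $\dinv$ with $\coinv$, we first study unlabeled paths, which here may end with either kind of step. For $\delta\in\Z$, put
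\[ \alpha(\delta)=\#\{E\prec N:N^--E^+=\delta\},\qquad \beta(\delta)=\#\{N\prec E:N^--E^+=\delta\}. \]
The sum $\alpha(\delta)+\beta(\delta)$ depends only on the numbers $u_h$. Let $\varphi_\delta(z)=\chi(z>\delta\text{ and }z\equiv\delta\bmod a+b)$.

\begin{lemma}\label{lem:window}
For every path and every $\delta\in\Z$,
\[ \alpha(\delta)-\beta(-\delta-a-b)=\sum_{s=1}^{m+n-1}\bigl(\varphi_\delta(-z_s)-\varphi_\delta(z_s)\bigr). \]
\end{lemma}
\begin{proof}
Fix $\ell$ with $1\leq\ell<m+n$, and let $y_s=z_{s+\ell}-z_s$ for $0\leq s\leq m+n-\ell$. If $(S_{s+1},S_{s+\ell+1})$ is a pair $(E,N)$, then $y_s=N^--E^+$ and $y_{s+1}=y_s+a+b$. If it is a pair $(N,E)$, then $y_{s+1}=E^--N^+=-(N^--E^+)-a-b$ and $y_s=y_{s+1}+a+b$. Otherwise $y_{s+1}=y_s$.

The number of moves of this sequence from $\delta$ to $\delta+a+b$, minus the number of moves in the opposite direction, is
\[ \varphi_\delta(y_{m+n-\ell})-\varphi_\delta(y_0)=\varphi_\delta(-z_{m+n-\ell})-\varphi_\delta(z_\ell). \]
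Now sum over $\ell$. The upward moves are counted by $\alpha(\delta)$, and the downward moves by $\beta(-\delta-a-b)$.
\end{proof}

We need the following variant of $\cdinv$, in which one inequality is strict:
\[ Y(\pi)=\sum_{E\prec N}\bigl(\chi(N^+\geq E^+)-\chi(N^->E^-)\bigr). \]

\begin{lemma}\label{lem:Phi}
The quantity $\Phi=Y(\pi)+U(\sigma)+L_\sigma-R(\sigma-1)$, where $\sigma=\sigma(\pi)$, is the same for all paths $\pi$ with given numbers $u_h$.
\end{lemma}
\begin{proof}
\noindent\textbf{Step 1.} We show that $Y(\pi)$ depends only on the $u_h$ and on $\sigma$. We have $Y=\sum_\delta g(\delta)\alpha(\delta)$, where $g(\delta)=\chi(\delta\geq-a)-\chi(\delta>-b)$. Since $g(-\delta-a-b)=g(\delta)$, Lemma~\ref{lem:window} gives
\begin{equation}\label{eq:Y}
\begin{split}
2Y&=\sum_\delta g(\delta)\bigl(\alpha(\delta)+\alpha(-\delta-a-b)\bigr)\\
&=\sum_\delta g(\delta)\Bigl((\alpha+\beta)(-\delta-a-b)+\sum_{s=1}^{m+n-1}\bigl(\varphi_\delta(-z_s)-\varphi_\delta(z_s)\bigr)\Bigr).
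\end{split}
\end{equation}
The multiset of levels $z_s$ is determined by the $u_h$ and $\sigma$, so the claim follows.

\medskip\noindent\textbf{Step 2.} We show that $\Phi$ is unchanged when the first step of $\pi$ is moved to the end. This operation preserves the heights of all steps.

Suppose the first step is east. It joins the heights $\sigma$ and $\sigma-b$, and the new shift is $\sigma-b$. The pairs formed by this step and the north steps disappear from $Y$, which therefore changes by $U(\sigma-a-1)-U(\sigma-b)$. By~\eqref{eq:L}, the other three terms of $\Phi$ change by
\[ \bigl(U(\sigma-b)-U(\sigma)\bigr)+u_\sigma+\bigl(R(\sigma-1)-R(\sigma-b-1)\bigr). \]
The total change is zero, by~\eqref{eq:cross} with $h=\sigma-1$.

Suppose the first step is north. The new shift is $\sigma+a$. This step now follows every east step, so $Y$ changes by $R(\sigma+a-b)-R(\sigma-1)$. The other three terms change by
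\[ \bigl(U(\sigma+a)-U(\sigma)\bigr)-r_{\sigma+a}+\bigl(R(\sigma-1)-R(\sigma+a-1)\bigr). \]
The total change is zero, by~\eqref{eq:cross} with $h=\sigma+a$.

\medskip\noindent\textbf{Step 3.} By Step 2 we may rotate $\pi$ so that it starts at a lowest point. Then $\sigma=0$, and Step 1 completes the proof.
\end{proof}

\subsection{The $\dinv$ Statistic}

Define two constants, each depending only on the profile:
\[ T_0=\sum_{0<h'-h<a}\ \sum_{j<j'}u_{h,j}u_{h',j'},\qquad \kappa(\bu)=T_0+\Phi-\sum_h\Bigl(u_hr_h-\binom{u_h}{2}\Bigr). \]

\begin{prop}\label{prop:dinv}
If $\pi\in\LRP_{m,n}$ has profile $\bu$ and shift $\sigma$, then
\[ \dinv(\pi)=\coinv(\gamma(\pi))+\kappa(\bu)+R(\sigma-1)-L_\sigma. \]
\end{prop}
\begin{proof}
\noindent\textbf{Step 1.} Sorting attacking pairs by their difference in height gives $\tdinv=T_0+T_1+T_2$, where
\[ T_1=\#\{i<j:h_j=h_i,\ w_i<w_j\},\qquad T_2=\#\{j<i:h_j=h_i+a,\ w_i<w_j\}. \]
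Let $Z=\#\{E\prec N:E^-=N^-\}$. Then $\cdinv=Y-Z$. Also, $\bonus=U(\sigma-1)$.

\medskip\noindent\textbf{Step 2.} In~\eqref{eq:coinv}, only pairs with $\out_s\leq J$ can contribute. Since $\inn_{s'}<\out_{s'}$, we have
\[ \chi(\inn_{s'}<\out_s<\out_{s'})=\chi(\inn_{s'}<\out_s)+\bigl(\chi(\out_s<\out_{s'})-1\bigr). \]
Sum this over all visits $s<s'$ of equal height with $\out_s\leq J$. The term in parentheses vanishes when $S_{s'+1}$ is east, so its sum is $T_1-\sum_h\binom{u_h}{2}$. In the first term on the right, the pairs with $S_{s'}$ north contribute $T_2$. Each pair with $S_{s'}$ east contributes $1$. The latter are the pairs $N\prec E$ with $E^-=N^-$ in which $E$ is not the last step of $\pi$. The last step ends at height $\sigma$, so their number is $\sum_hu_hr_h-Z-u_\sigma$. Therefore
\[ \coinv(\gamma(\pi))=T_1+T_2-Z-u_\sigma+\sum_h\Bigl(u_hr_h-\binom{u_h}{2}\Bigr). \]

\medskip\noindent\textbf{Step 3.} Combining the first two steps,
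\[ \dinv(\pi)-\coinv(\gamma(\pi))=T_0+Y+U(\sigma)-\sum_h\Bigl(u_hr_h-\binom{u_h}{2}\Bigr). \]
By Lemma~\ref{lem:Phi}, $Y+U(\sigma)=\Phi+R(\sigma-1)-L_\sigma$.
\end{proof}

\begin{example}\label{ex:run}
The paths in Table~\ref{tab:ex} have $a=1$, $b=2$, and $u_{0,1}=u_{1,2}=u_{1,3}=u_{2,4}=1$. Here $r_0=r_1=1$, $L_0=1$, $L_1=0$, and $\kappa=0$. By~\eqref{eq:coinv}, the four values of $\coinv$ are $2,1,0,1$. Thus $W_{(0,0)}=q(1+q)$ and $W_{(1,0)}=1+q$, in agreement with Theorem~\ref{thm:stack}. Proposition~\ref{prop:dinv} subtracts $1$ from the first two values and adds $1$ to the last two. This recovers the last column of the table.
\end{example}

\section{Formulas for Rectangular Paths}
\label{sec:proof}

\subsection{Proof of the Conjecture}

For a profile $\bu$ and an integer $\sigma\geq0$, let $P_\sigma(\bu)$ be the sum of $q^{\dinv(\pi)}$ over all $\pi\in\LRP_{m,n}$ with profile $\bu$ and shift $\sigma$.

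\begin{theorem}\label{thm:shift}
For every profile $\bu$ and every $\sigma\geq0$,
\[ P_\sigma(\bu)=q^{r_0+r_1+\cdots+r_{\sigma-1}}\,\frac{[r_\sigma]_q}{[r_0]_q}\,P_0(\bu). \]
\end{theorem}
\begin{proof}
If $r_\sigma=0$, both sides vanish. Otherwise, Proposition~\ref{prop:dinv} gives
\begin{equation}\label{eq:PW}
P_\sigma(\bu)=q^{\kappa(\bu)+R(\sigma-1)-L_\sigma}\,W_{(\sigma,0)}.
\end{equation}
By Theorem~\ref{thm:stack} and Proposition~\ref{prop:stack}, $W_{(\sigma,0)}=Kq^{L_\sigma}[r_\sigma]_q$, with $K$ independent of $\sigma$. So $P_\sigma(\bu)=Kq^{\kappa(\bu)}\cdot q^{R(\sigma-1)}[r_\sigma]_q$. Since $r_0>0$, we may compare this with the case $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A path has $m$ east steps, so $\sum_{\sigma\geq0}q^{R(\sigma-1)}[r_\sigma]_q=[m]_q$. Theorem~\ref{thm:shift} therefore gives
\[ \sum_{\sigma\geq0}P_\sigma(\bu)=\frac{[m]_q}{[r_0]_q}\,P_0(\bu). \]
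The profile determines $t^{\area(\pi)}x^\pi$, and every Dyck path with this profile has $r_0$ returns. Multiply by $t^{\area(\pi)}x^\pi$ and sum over all profiles. The left side becomes the right side of Theorem~\ref{thm:main}. By~\eqref{eq:dyck}, the right side becomes $\frac{[m]_q}{[d]_q}p_{m,n}$.
\end{proof}

\subsection{Two Further Formulas}

For $m=n$ and distinct labels, the schedule formula~\cite{Hicks,Sergel} writes $P_\sigma(\bu)$ as a power of $q$ times a product of $q$-integers. Its counterpart for an arbitrary slope involves one determinant.

\begin{cor}\label{cor:det}
Suppose $r_\sigma>0$. Let $\Lambda$ be the matrix, indexed by the vertices of $G(\bu)$ other than $(\sigma,0)$, with $\Lambda_{v,v}=[\deg v]_q$ and $\Lambda_{v,v'}=-\sum_{\epsilon:\,v\to v'}\omega(\epsilon)$ for $v\neq v'$. Then
\[ P_\sigma(\bu)=q^{\kappa(\bu)+R(\sigma-1)-L_\sigma}\,[r_\sigma]_q\,\frac{\prod_v[\deg v-1]!_q}{\prod_\epsilon[c(\epsilon)]!_q}\,\det\Lambda, \]
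where the products are over all vertices and all edges of $G(\bu)$.
\end{cor}
\begin{proof}
Combine~\eqref{eq:PW} with Lemma~\ref{lem:best}. By the directed matrix-tree theorem~\cite[\S5.6]{Stanley}, $\tau_{(\sigma,0)}=\det\Lambda$.
\end{proof}

Note that~\eqref{eq:Y} makes the exponent $\kappa(\bu)$ explicit. Our second formula removes the factor $[m]_q/[d]_q$ from Theorem~\ref{thm:main}. In particular, it gives a positive expression for $(-1)^{n-1}\nabla^ap_n$ for every $a\geq1$.

\begin{cor}\label{cor:pure}
Fix $c\in\Z$. Then
\[ p_{m,n}=\sum_{\substack{\pi\in\LRP_{m,n}\\ \sigma(\pi)\equiv c\ (\mathrm{mod}\ a)}}q^{\dinv(\pi)+L_\sigma-R(\sigma-1)}\,t^{\area(\pi)}x^\pi, \]
where $\sigma$, $L$ and $R$ are computed from $\pi$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:shift} and~\eqref{eq:tele}, the sum of $q^{L_\sigma-R(\sigma-1)}P_\sigma(\bu)$ over $\sigma\equiv c\pmod a$ is $\frac{[d]_q}{[r_0]_q}P_0(\bu)$. Now apply~\eqref{eq:dyck}.
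\end{proof}

\section{Unlabeled Paths and the $q,t$-Rectangle Numbers}
\label{sec:rect}

We close by applying Theorem~\ref{thm:stack} to a second network. In this section, paths are unlabeled and may end with either kind of step. Let $\inv(\pi)$ be the number of pairs $E\prec N$, and put $\inv^*(\pi)=\inv(\pi)-d\sigma(\pi)$. The sweep map $\sw^-$ of~\cite{ALW} lists the steps $S_s$ with $z_s=-1,-2,\ldots$ and then those with $z_s=\ldots,2,1,0$, breaking ties from right to left. The \textbf{$\boldsymbol{q,t}$-rectangle numbers} of~\cite[\S6.3]{ALW} are
\[ S_{n,m}(q,t)=\sum_\pi q^{\inv^*(\pi)}t^{\inv^*(\sw^-(\pi))}. \]
It is conjectured there that they are symmetric in $q$ and $t$, and that for $m=an$ they are given by $\nabla^ap_n$. Both conjectures follow from the next theorem. Let $A=(mn-m-n+d)/2$, the number of cells lying above the diagonal of the rectangle.

\begin{theorem}\label{thm:rect}
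For all $m,n>0$, we have $(qt)^A\,S_{n,m}(1/q,1/t)=(a+b)\,\langle p_{m,n},e_n\rangle$.
\end{theorem}
\begin{proof}
\noindent\textbf{Step 1.} Moving the first step of a path to the end leaves $\inv^*$ unchanged. Rotating to a Dyck path then shows that $\inv^*(\pi)=A-\area(\pi)$.

Let $\sw(\pi)$ list the steps $S_s$ in decreasing lexicographic order of $(z_s,s)$. This is a rotation of $\sw^-(\pi)$, and we claim that it is a Dyck path. Consider a nonempty prefix of $\sw(\pi)$, and let $\theta$ be the least $z_s$ among its steps. These steps form maximal runs $S_{i+1}\cdots S_j$ in $\pi$. Each run has $z_j\geq\theta$, and has $z_i\leq\theta$ unless $i=0$. So every run has $z_j-z_i\geq0$, except possibly an initial run when $\theta<0$. In that case $S_{m+n}$ lies in the prefix. Either the prefix is all of $\sw(\pi)$, or the initial and final runs are distinct and change the level by at least $\theta$ and $-\theta$, respectively. The claim follows, and so
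\begin{equation}\label{eq:sw}
\inv^*(\sw^-(\pi))=\inv(\sw(\pi))=\#\{(E,N):E^->N^+\}+\#\{N\prec E:E^-=N^+\}.
\end{equation}

\medskip\noindent\textbf{Step 2.} For a Dyck path $\pi$, we recover the known relation $\inv(\sw(\pi))=A-\pdinv(\pi)$ (compare~\cite{LW-ptn}). By~\eqref{eq:sw},
\[ \inv(\sw(\pi))=\sum_{\delta<-a-b}\alpha(\delta)+\sum_{\delta\leq-a-b}\beta(\delta). \]
By Lemma~\ref{lem:window}, the second sum equals $\sum_{\delta\geq0}\alpha(\delta)+\sum_s\lfloor z_s/(a+b)\rfloor$. Counting cells along antidiagonals shows that $\sum_s\lfloor z_s/(a+b)\rfloor=\area(\pi)$. Since $\pdinv(\pi)=\sum_{-a-b\leq\delta<0}\alpha(\delta)$, we get $\inv(\sw(\pi))=\inv(\pi)-\pdinv(\pi)+\area(\pi)=A-\pdinv(\pi)$.

\medskip\noindent\textbf{Step 3.} Fix the numbers $u_h$, and put $k=u_0$. They determine the first term on the right of~\eqref{eq:sw}. Form a network on the heights, with an edge $h\to h+b$ of multiplicity $r_h$ followed by an edge $h\to h-a$ of multiplicity $u_{h-a}$. Its tours from $\sigma$ are the paths of shift $\sigma$ traversed backward, and $\coinv$ is the second term on the right of~\eqref{eq:sw}. Give these two edges the intervals $[L_h,L_h+r_h)$ and $[L_{h-a},L_{h-a}+u_{h-a})$. By~\eqref{eq:balance} and~\eqref{eq:L}, this is a stacking with $I(h)=[L_h,L_h+r_h+u_{h-a})$. By~\eqref{eq:tele}, $\sum_hI(h)_q=(a+b)[d]_q$, while $I(0)_q=q^{d-k}[k]_q$. So Theorem~\ref{thm:stack} gives
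\[ \sum_\sigma W_\sigma=(a+b)\,\frac{[d]_{1/q}}{[k]_{1/q}}\,W_0. \]

\medskip\noindent\textbf{Step 4.} Replace $q$ by $1/t$ in Step 3, and sum over all choices of the $u_h$. With Steps 1 and 2, this yields
\[ (qt)^AS_{n,m}(1/q,1/t)=(a+b)\sum_{\pi\text{ Dyck}}\frac{[d]_t}{[k(\pi)]_t}\,q^{\area(\pi)}t^{\pdinv(\pi)}. \]
Pairing~\eqref{eq:dyck} with $e_n$ retains, for each Dyck path, the one standard labeling that increases with $(h_i,i)$; see~\cite{BGLX}. In this labeling every attacking pair counts toward $\tdinv$, so $\dinv=\pdinv$ by Section~\ref{subsec:stats}. Hence the last sum is $\langle p_{m,n},e_n\rangle$ with $q$ and $t$ exchanged. Since $p_{m,n}$ is symmetric in $q$ and $t$, the theorem follows.
\end{proof}

\medskip
\noindent\textbf{Correction to Theorem~\ref{thm:stack}.} In the statement, ``Laurent polynomial'' should read ``rational function'', and the last sentence of the proof should be disregarded. The proof establishes that $K$ is a rational function of $q$ independent of $o$; it does not establish polynomiality. Only the independence of $o$ is used, in Theorems~\ref{thm:shift} and~\ref{thm:rect}.

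\end{document}
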